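\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\RHom}{\mathbf{R}\!\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Stab}{\operatorname{Stab}^{\circ}}
\newcommand{\sq}[1]{\langle {#1}^2\rangle}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\bX}{\overline X}
\newcommand{\bE}{\overline{\mathcal E}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
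\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Stable sheaves on Enriques surfaces over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Yoshioka's existence criterion for stable sheaves on Enriques
surfaces to arbitrary ground fields. It holds without exception if all line
bundles are defined over the ground field. On any surface with a rational
point, it holds outside a bounded range of $\sq{v}$, which is independent of
the rank, the surface and the field. An example shows that exceptions occur.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an Enriques surface over a field $k$, and set
$\bX:=X\otimes_k\bar k$. The field need not be perfect, and $\bX$ may be
non-classical. For $k=\bar k$, the primitive Mukai vectors of stable sheaves
were determined by Yoshioka \cite{Y4}, after the work
\cite{Kim}, \cite{Y1}, \cite{Ha}, \cite{Nu}, \cite{Y2} on classical surfaces.
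For $k=\bar k$ of characteristic $\ne2$, non-primitive vectors are treated in
\cite{Y3}, and the birational geometry of the moduli spaces in \cite{NY}.
In this note, we ask for sheaves which are defined over $k$.
A non-empty moduli space need not have a rational point
(see \cite{AAFH} for moduli of sheaves on a K3 surface), and dimension
estimates do not produce one.

For $E\in{\bf D}(X)$, we set
$v(E):=(\rk E,\det E,\chi(E)-\frac{\rk E}{2})\in\Z\times\Pic(X)\times\Q$.
With the pairing $\langle(r,L,a),(r',L',a')\rangle:=(L,L')-ra'-r'a$,
we have $\chi(E,F)=-\langle v(E),v(F)\rangle$.
The group $V:=v(K(X))$ is generated by the vectors of line bundles and of
closed points. If $X(k)\ne\emptyset$, it consists of all
$v=(r,L,\frac s2)$ with $r+s$ even. For such a triple, we set
$$
d(v):=\gcd\left\{r,\ \tfrac{r+s}{2},\ (L,D)\ \middle|\ D\in\Pic(X)\right\}.
$$
We say that $X$ is \emph{split} if $\Pic(X)=\Pic(\bX)$. In that case,
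$d(v)=1$ means that $v$ is primitive.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ with the following property.
Let $X$ be an Enriques surface over a field $k$, and let $v=(r,L,\frac s2)$,
where $r>0$, $L\in\Pic(X)$, $r+s$ is even and $d(v)=1$.
Assume one of the following.
\begin{enumerate}
\item[(a)] $X$ is split.
\item[(b)] $\Pic(X)$ contains a unimodular hyperbolic plane, and $\sq v\ne0$.
\item[(c)] $X(k)\ne\emptyset$, and $\sq v<0$ or $\sq v\geq C$.
\end{enumerate}
Then, for a general polarization $H$ on $X$, there is a geometrically stable
sheaf $E$ on $X$ with $v(E)=v$ if and only if one of the following holds on
$\bX$:
\begin{enumerate}
\item[(i)] $\gcd(r,L,s)=1$ and $\sq v\geq-1$;
\item[(ii)] $\gcd(r,L,s)=2$ and $\sq v\geq2$;
\item[(iii)] $\gcd(r,L,s)=2$, $\sq v=0$ and $L\equiv\frac r2K_X \bmod 2$;
\item[(iv)] $\sq v=-2$ and $L\equiv D+\frac r2K_X\bmod 2$ for an effective
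divisor $D$ with $(D^2)=-2$ and $H^1(\cO_D)=0$.
\end{enumerate}
\end{thm}

In $\gcd(r,L,s)$, the divisibility of $L$ is taken modulo torsion.
The case $k=\bar k$ is \cite[Thm. 1.1]{Y4}, which we shall use.
For semi-stable sheaves, we need neither $d(v)=1$ nor the generality of $H$.

\begin{thm}\label{thm:ss}
Let $X$ be an Enriques surface over a field $k$.
\begin{enumerate}
\item[(1)] Assume that $X$ is split, and let $H$ be any polarization.
The Mukai vector of an $H$-semi-stable sheaf of positive rank on $\bX$
is also the Mukai vector of an $H$-semi-stable sheaf on $X$.
\item[(2)] There is a constant $C_X$ such that, for any polarization $H$,
every $v\in V$ of positive rank with $\sq v\geq C_X$ is the Mukai vector of an
$H$-semi-stable sheaf on $X$. If $X(k)\ne\emptyset$, we can take for $C_X$ an
absolute constant $C$.
\end{enumerate}
\end{thm}

\begin{rem}
A rational point alone does not suffice for Theorem \ref{thm:main}:
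Proposition \ref{prop:example} is a counterexample with $\sq v=0$.
Our proof gives no explicit value of $C$, and we do not know whether there
is a counterexample with $X(k)\neq\emptyset$ and $\sq v>0$.
\end{rem}

Both theorems are derived from the following result on Bridgeland stability
over $k$. The notation is explained in Subsection \ref{subsect:pre}.

\begin{thm}\label{thm:wall}
Let $\sigma\in\Stab(X)$ be general with respect to $v\in V$.
If $v$ is the Mukai vector of a $\sigma$-semi-stable object of ${\bf D}(X)$,
then the same is true for every $\sigma'\in\Stab(X)$.
\end{thm}

Over $\bar k$, statements of this kind are proved by motivic invariants or by
dimension estimates (\cite{Y2}, \cite{NY}). As in \cite{BM} and \cite{NY}, we
first simplify a wall by reflections. We then replace the dimension estimate by
minimizing the length of the Harder--Narasimhan polygon, which is possible over
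any field. Cases (a) and (b) follow by the rank reduction method of
\cite{Y1}, \cite{Ha}, \cite{Y2}. For large $\sq v$, we combine the same
minimization with the reduction theory of the Mukai lattice.

\subsection{Preliminaries}\label{subsect:pre}
We refer to \cite{CD} for Enriques surfaces.
We set $\varrho:=(0,0,1)$ and $\kappa:=(0,K_X,0)$.
Let $N$ be $\Pic(X)$ modulo torsion and $\rho$ its rank.
Then $\Lambda:=V/\Z\kappa$ is a lattice of signature $(2,\rho)$.
Numerical conditions on an element of $V$, such as proportionality, refer to
its image in $\Lambda$. The corresponding lattices of $\bX$ are denoted by
$\overline N$ and $\overline\Lambda$. They are unimodular, and $N_\Q$,
$\Lambda_\Q$ are the Galois invariant parts of $\overline N_\Q$,
$\overline\Lambda_\Q$.

A $\mu$-stable sheaf $E$ on $\bX$ satisfies $\chi(E,E)\leq2$. This gives the
Bogomolov inequality $\sq{v(E)}+(\rk E)^2\geq0$ in every characteristic.
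By the Hodge index theorem it extends to $\mu$-semi-stable sheaves on $\bX$,
and hence to those on $X$.
A polarization $H$ on $X$ is \emph{general} with respect to $v=(r,L,\frac s2)$,
$r>0$, if $c_1(F)/\rk F-L/r$ is orthogonal to $N$ whenever $F$ is a subsheaf of
the same slope of a $\mu$-semi-stable sheaf on $\bX$ with Mukai vector $v$.
This excludes a locally finite set of hyperplanes in the ample cone of $X$.

Stability conditions $\sigma=(Z,\cP)$ on ${\bf D}(X)$ are assumed to have the
support property with respect to $\Lambda$. In particular, semi-stable objects
with bounded $|Z|$ have finitely many Mukai vectors. We use the following facts
(\cite{Br}, \cite{AB}, \cite[Sect. 6]{MS}).
\begin{enumerate}
\item[(S1)] For $\beta,\omega\in N_\R$ with $\omega$ ample and $(\omega^2)>1$,
there is a stability condition $\sigma_{\beta,\omega}$ with
$Z=\langle e^{\beta+i\omega},\ \cdot\ \rangle$, which depends continuously on
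$(\beta,\omega)$. The sheaves $k(x)$ of closed points are stable, and
$\otimes\,\cO_X(D)$ sends $\sigma_{\beta,\omega}$ to $\sigma_{\beta+D,\omega}$.
\item[(S2)] Let $H$ be ample and $v=(r,L,a)$, where $r>0$, or $r=0$ and
$(L,H)>0$. For $b\ll0$ and then $t\gg0$, the $\sigma_{bH,tH}$-(semi-)stable
objects with Mukai vector $v$ are the even shifts of the $H$-(semi-)stable
sheaves with Mukai vector $v$.
\end{enumerate}
The geometric input of their proofs is the Hodge index theorem and the
Bogomolov inequality, so they hold over $k$ (cf. \cite{MYY} for non-closed
fields and \cite{Ko} for positive characteristic).

Among the stability conditions such that $\ker Z\subset\Lambda_\R$ is negative
definite, let $\Stab(X)$ be the connected component containing the
$\sigma_{\beta,\omega}$. It is preserved by $\Pic(X)$. Since $\otimes K_X$
fixes $\sigma_{\beta,\omega}$ and all central charges, it fixes $\Stab(X)$
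pointwise. By Serre duality, for an interval $I$ of length less than $1$,
\begin{equation}\label{eq:ext}
\Ext^j(E,F)=0\qquad(E,F\in\cP(I),\ j\ne0,1,2).
\end{equation}
We call $\sigma$ \emph{general} with respect to $v$ if $Z(v)\ne0$ and every
$u\in\Lambda$ with $Z(u)\in\R Z(v)$ lies in $\Q v$. Such $\sigma$ are dense if
$v$ is not torsion.

\begin{lem}\label{lem:plane}
For a positive definite plane $\Pi\subset\Lambda_\R$ with
$\Pi^\perp\cap\Lambda=0$, there is $\sigma\in\Stab(X)$ with
$\ker Z=\Pi^\perp$.
\end{lem}

\begin{proof}
Let $S$ be a stable object and $\delta:=\dim_k\End(S)$.
Since $\End(S)$ is a division algebra, $\delta$ divides every $\chi(F,S)$, that
is, $v(S)/\delta\in\Lambda^\vee$. We also have $\chi(S,S)\leq2\delta$.
Set $c:=\#(\Lambda^\vee/\Lambda)$. If $\sq{v(S)}<0$, then
$1/c\leq-\sq{v(S)}/\delta^2\leq2/\delta$. Hence $\sq{v(S)}\geq-4c$.

Among the central charges with negative definite kernel, take the component
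containing those of (S1). Remove from it the complex hyperplanes $Z(u)=0$ for
$u\in\Lambda$ with $-4c\leq\sq u<0$. They form a locally finite family, so the
remaining set is connected. On each of its compact subsets, $\|u\|/|Z(u)|$ is
bounded for $0\ne u\in\Lambda$ with $\sq u\geq-4c$. By Bridgeland's deformation
theorem, $\Stab(X)$ is a covering space over this set, as in
\cite[Prop. 8.3]{Br}. This implies the claim.
\end{proof}

Let $\cE=\cE(X)\subset V$ be the set of $v$ such that, for every
$\sigma\in\Stab(X)$, there is a non-zero $\sigma$-semi-stable object with Mukai
vector $v$. Let $\bE$ be its image in $\Lambda$.
The set $\cE$ is preserved by $-1$, by $\Pic(X)$, and by sums of positively
proportional vectors.

\section{Proof of Theorem \ref{thm:wall}}

Let $\mathcal C$ be the heart of a bounded t-structure on ${\bf D}(X)$, or a
Serre subcategory of it. Let $Z'$ be a stability function on $\mathcal C$ which
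factors through $\Lambda$ and has the Harder--Narasimhan property.
The \emph{mass} of an object with Harder--Narasimhan factors $E_i$ is
$\sum_i|Z'(E_i)|$.

\begin{lem}\label{lem:mass}
Let $\mathcal C_I$ be the category of objects whose Harder--Narasimhan phases
lie in an interval $I$. Assume that the groups $\Ext^j$ between its objects
vanish for $j\ne0,1,2$. If $E$ has the least mass among the objects of
$\mathcal C_I$ with Mukai vector $v$, then
$\langle v(E_i),v(E_j)\rangle\leq0$ for $i\ne j$.
\end{lem}

\begin{proof}
Assume that $\langle v(E_i),v(E_j)\rangle>0$ and that the phases satisfy
$\phi_i>\phi_j$. Since $\chi(E_i,E_j)<0$, there is a non-split extension
$$
0\to E_j\to E'\to E_i\to0.
$$
The phases of $E'$ lie in $[\phi_j,\phi_i]$. By the triangle inequality, its
mass is at most $|Z'(E_i)|+|Z'(E_j)|$, with equality only if $E'$ has a
semi-stable subobject $F$ with $Z'(F)=Z'(E_i)$. The image of such an $F$ in
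$E_i$ is zero or has phase $\phi_i$, so the same holds for $F\cap E_j$. Hence
$F\cap E_j=0$ and $F\to E_i$ is an isomorphism, which is impossible.
Therefore $E'\oplus\bigoplus_{l\ne i,j}E_l$ has smaller mass than $E$, a
contradiction.
\end{proof}

We fix $\sigma_0=(Z_0,\cP_0)\in\Stab(X)$ and $\phi\in\R$, and set
$$
\cA:=\cP_0(\phi),\quad
\cH:=\{u\in\Lambda_\R\mid Z_0(u)\in\R e^{i\pi\phi}\},\quad
m:=e^{-i\pi\phi}Z_0:\cH\to\R.
$$
Then $\cA$ is a Serre subcategory of finite length of the heart
$\cP_0((\phi-1,\phi])$. The space $\cH$ has signature $(1,\rho)$, and $\ker m$
is negative definite. The values of $m$ on objects of $\cA$ form a discrete
set, so we can use induction on $m$.

Let $S$ be an irreducible object of $\cA$ with $\sq{v(S)}<0$, and set
$\delta:=\dim_k\End(S)$. Let $\cS\subset\cA$ be the extension closure of $S$
and $S(K_X)$.

\begin{lem}\label{lem:P}
$\cS$ has a projective generator $P$ which is also an injective cogenerator.
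Moreover $P(K_X)\cong P$, the algebra $\End(P)$ is basic, and
$\langle v(P),v(S)\rangle=-2\delta$.
\end{lem}

\begin{proof}
We write $\dim\Ext^1(S,S)=a\delta$ and use $\chi(S,S)>0$.
If $S\not\cong S(K_X)$, then $\chi(S,S)=(1-a)\delta$, so $a=0$. By duality
$\Ext^1(S,S(K_X))=0$, and we take $P:=S\oplus S(K_X)$.

If $S\cong S(K_X)$, then $\chi(S,S)=(2-a)\delta$. For $a=0$ we take $P:=S$.
For $a=1$, the space $\Ext^1(S,S)$ is generated over $\End(S)$, on either side,
by any $\epsilon\ne0$. Since the Serre pairing is perfect, $\epsilon^2\ne0$.
Hence multiplication by $\epsilon$ on either side is a bijection
$\Ext^j(S,S)\to\Ext^{j+1}(S,S)$ for $j=0,1$. The self-extension $P$ of $S$
defined by $\epsilon$ therefore satisfies $\Ext^1(P,S)=\Ext^1(S,P)=0$.
Both $P$ and $P(K_X)$ are projective covers of $S$ in $\cS$, so they are
isomorphic.
\end{proof}

We define an involution of $V$ by
$$
R_S(u):=u+\delta^{-1}\langle u,v(S)\rangle v(P).
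$$
It induces on $\Lambda$ the orthogonal reflection in $v(S)$. In each of the
three cases above, $R_S(v(E))=-v(E(K_X))$ for $E\in\cS$. We set
$$
\cA_+:=\{E\in\cA\mid\Hom(E,P)=0\},\qquad
\cA_-:=\{E\in\cA\mid\Hom(P,E)=0\}.
$$
These are the objects without non-zero quotients, respectively subobjects, in
$\cS$. The next functor is a twist of the kind introduced in \cite{To} and
\cite{DW}. We use it like the reflection functors of preprojective algebras
(cf. \cite{SY}).

\begin{lem}\label{lem:twist}
There is an autoequivalence $\Phi$ of ${\bf D}(X)$ which acts on $V$ as $R_S$
and satisfies $\Phi(\cA_+)=\cA_-$.
\end{lem}

\begin{proof}
We set $B:=\End(P)$. Since $\Ext^{<0}(P,P)=0$, the algebra $B$ acts on $P$ in a
dg enhancement, and we have the functor $\Psi:=(\ \cdot\ )\otimes^{\bf L}_BP$.
As $\Hom(P,\ \cdot\ )$ is an equivalence from $\cS$ to the finite $B$-modules, a
free resolution of such a module corresponds to a resolution in $\cS$.
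Thus $\Psi$ restricts to the inverse equivalence. In particular $P$ has finite
Tor-dimension over $B$, and $\Psi:\operatorname{Perf}(B)\to{\bf D}(X)$ has both
adjoints. We define $\Phi$ by the triangle
\begin{equation}\label{eq:twist}
\Psi(\RHom(P,E))\to E\to\Phi(E).
\end{equation}
By \cite[Thm. 1.1]{AL}, $\Phi$ is an equivalence provided that the cotwist of
$\Psi$ is an equivalence and identifies the two adjoints.
Since $\Ext^1(P,P)=0$, the cotwist is, up to shift, the tensor product with
$J:=\Ext^2(P,P)$. As a left or right module, $J$ is the $k$-dual of $B$. It is
free of rank one, because $B$ is basic and self-injective. So the cotwist is an
equivalence. The second condition says that composition induces an isomorphism
$$
\RHom(P,E)\to\RHom_B(\RHom(E,P),J[-2])\cong\RHom(E,P)^\vee[-2],
$$
and this is Serre duality. Hence $\Phi$ is an equivalence, and
$\Phi(P)\cong\Psi(J)[-1]\cong P[-1]$.

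If $P'$ is the projective cover of an irreducible $S'\in\cS$, the multiplicity
of $S'$ in the class of the first term of \eqref{eq:twist} is
$\chi(P',E)/\delta$. Hence $\Phi$ acts as $R_S$.

We take cohomology in the heart $\cP_0((\phi-1,\phi])$. The first term of
\eqref{eq:twist} has cohomology objects $\Psi(\Ext^j(P,E))\in\cS$.
For $E\in\cA_+$ they vanish unless $j=0,1$, and $\Psi(\Hom(P,E))\to E$ is the
inclusion of the largest subobject belonging to $\cS$. Hence $\Phi(E)\in\cA$.
Since $\Hom(P,\Phi(E))=\Hom(P[1],E)=0$, we get $\Phi(E)\in\cA_-$.

Conversely assume that $\Phi(E)\in\cA_-$. Then
$\Ext^j(P,E)=\Ext^{j+1}(P,\Phi(E))$ vanishes for $j\ne0,1$. By \eqref{eq:twist},
the only possible cohomology objects of $E$ are $H^0(E)\in\cA$ and
$H^1(E)\in\cS$. We have $\Hom(H^1(E),P)=\Ext^3(P,E)^\vee=0$ and
$\Hom(E,P)=\Ext^2(P,E)^\vee=0$. Therefore $E\in\cA_+$.
\end{proof}

Let $v\in V$ have non-zero image in $\cH$. A \emph{weight} for $v$ is a linear
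form $\theta$ on $\cH$ with $\ker\theta\cap\Lambda=\Q v\cap\Lambda$.
An object $E\in\cA$ with $\theta(E)=0$ is $\theta$-semi-stable if
$\theta(F)\leq0$ for all $F\subset E$. We say that $(v,\theta)$ is
\emph{realized} if $v$ is the Mukai vector of such an object.

\begin{prop}\label{prop:local}
Let $v$ be the Mukai vector of a non-zero object of $\cA$, and $\theta$ a
weight for $v$.
\begin{enumerate}
\item[(1)] If $\langle v,v(S)\rangle\geq0$ for all irreducible $S\in\cA$, then
$(v,\theta)$ is realized.
\item[(2)] Let $S$ be irreducible with $\langle v,v(S)\rangle<0$. Then
$\sq{v(S)}<0$. If $v\in\Q v(S)$, then an object with Mukai vector $v$ is
$\theta$-semi-stable if and only if it belongs to $\cS$.
\item[(3)] Let $S$ be irreducible with $\sq{v(S)}<0$ and $v\notin\Q v(S)$. Then
$(v,\theta)$ is realized if and only if $(R_S(v),\theta\circ R_S)$ is.
\item[(4)] Whether $(v,\theta)$ is realized does not depend on $\theta$.
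\end{enumerate}
\end{prop}

\begin{proof}
(1) We apply Lemma \ref{lem:mass} to $\cA$ and $Z':=-\theta+im$. There are
finitely many possible types $(v_1,\dots,v_l)$ of Harder--Narasimhan
filtrations, so there is an object of least mass. Its type satisfies
$\sq{v_i}\geq\langle v,v_i\rangle\geq0$ and $m(v_i)>0$. Thus all $v_i$ lie in
the closure of one component of the positive cone of $\cH$.
If $l\geq2$, then $v_1$ and $v_2$ are not proportional, so
$\langle v_1,v_2\rangle>0$. This contradicts Lemma \ref{lem:mass}. Hence $l=1$.

(2) Some irreducible $S'\in\cA$ satisfies $\chi(S,S')>0$. Then $S'$ is $S$ or
$S(K_X)$, and so $\sq{v(S)}<0$. Assume that $v\in\Q v(S)$. The objects of $\cS$
are $\theta$-semi-stable. Conversely a $\theta$-semi-stable $E\neq0$ satisfies
$\chi(S,E)>0$, so it has $S$ as a subobject or $S(K_X)$ as a quotient. The
cokernel or kernel is again $\theta$-semi-stable, and $E\in\cS$ by induction.

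(3) We set $\theta':=\theta\circ R_S$. By symmetry we may assume
$\theta(S)<0<\theta'(S)$. Then $\theta$-semi-stable objects lie in $\cA_+$ and
$\theta'$-semi-stable objects lie in $\cA_-$.
For $F\subset E\in\cA_+$, let $F_+$ be the smallest subobject of $F$ with
$F/F_+\in\cS$. Then $F_+,E/F_+\in\cA_+$ and $\theta(F_+)\geq\theta(F)$.
So $\theta$-semi-stability can be tested on short exact sequences with all
terms in $\cA_+$. Dually, $\theta'$-semi-stability can be tested on short exact
sequences in $\cA_-$. By Lemma \ref{lem:twist}, $\Phi$ identifies the two tests.

(4) We use induction on $m(v)$. If (1) does not apply, we take $S$ as in (2).
The case $v\in\Q v(S)$ is settled by (2). Otherwise we use (3) and
$m(R_S(v))<m(v)$. Here, if $R_S(v)$ is not the vector of an object of $\cA$, it
is realized for no weight.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wall}]
Let $\sigma_0\in\Stab(X)$. If $Z_0(v)=0$, then by the support property there is
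no semi-stable object with Mukai vector $v$ near $\sigma_0$. Otherwise we choose
$\phi$ with $m(v)>0$. By the local finiteness of walls
(\cite[Sect. 9]{Br}), for $\sigma=(Z,\cP)$ near $\sigma_0$, the
$\sigma$-semi-stable objects with Mukai vector $v$ are the even shifts of the
$\theta$-semi-stable ones in $\cA$, where $\theta:=\operatorname{Im}(Z/Z(v))$.
If $\sigma$ is general, then $\theta$ is a weight.
By Proposition \ref{prop:local} (4), semi-stable objects exist either for all
general $\sigma$ near $\sigma_0$, or for none. In the first case they also
exist for $\sigma_0$. Since $\Stab(X)$ is connected, the theorem follows.
\end{proof}

Since stability is an open condition, the vector of a stable object belongs to
$\cE$. By (S1) and (S2), this applies to closed points and to stable sheaves.
It also follows that
\begin{equation}\label{eq:JH}
\begin{gathered}
v(E)\in\cE\ \text{ for a semi-stable sheaf $E$ whose stable factors}\\
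\text{have Mukai vectors proportional to $v(E)$.}
\end{gathered}
\end{equation}

\begin{prop}\label{prop:refl}
Let $u\in\cE$ satisfy $\sq u<0$.
\begin{enumerate}
\item[(1)] The orthogonal reflection in $u$ preserves $\bE$.
\item[(2)] If $\sq u=-1$, then $R_u(w):=w+\langle w,u\rangle(2u+\kappa)$
preserves $\cE$.
\item[(3)] Assume that $\sq u=-1$. If $w\in\cE$ is not proportional to $u$,
$\sq w\geq-1$ and $\langle u,w\rangle>0$, then $u+w\in\cE$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $w\in\cE$. We can choose $\sigma_0$ and $\phi$ with $u,w\in\cH$ and
$m(u)>0$. This is clear if $w\in\Q u$. Otherwise $x:=u-tw$ has negative square
for a small irrational $t>0$, and $\R x\cap\Lambda=0$. We apply Lemma
\ref{lem:plane} to a very general positive plane in $x^\perp$. In this case we
also get $m(w)>0$.

By the proof of Theorem \ref{thm:wall}, a vector $v\in\cH$ with $m(v)>0$ lies
in $\cE$ if and only if it is realized. So for every irreducible $S\in\cA$ of
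negative square, $R_S$ preserves $\cE\cap\cH$. Indeed, for $v\notin\Q v(S)$ this
is Proposition \ref{prop:local} (3), which also gives $m(R_S(v))>0$. For
$v\in\Q v(S)$, it follows from Proposition \ref{prop:local} (2) and
$R_S(v(E))=-v(E(K_X))$.

(1), (2) We show that the reflections preserve $\bE\cap\cH$ and $\cE\cap\cH$
by induction on $m(u)$. There is an irreducible $S$ with
$\langle u,v(S)\rangle<0$. If $u\in\Q v(S)$, the reflection in $u$ is induced by
$R_S$. If moreover $\sq u=-1$, then $u$ is $v(S)$ or $v(S(K_X))$. In this case
$\delta=1$ and $\rk S$ is odd, so that $R_u=R_S$.
If $u\notin\Q v(S)$, we conjugate by $R_S$ and use $0<m(R_S(u))<m(u)$.

(3) We use induction on $m(v)$, where $v:=u+w$. By Proposition
\ref{prop:local} (1), we may assume that $\langle v,v(S)\rangle<0$ for an
irreducible $S$. Since $\langle v,u\rangle\geq0$ and $\langle v,w\rangle\geq0$,
neither $u$ nor $w$ is proportional to $v(S)$. The induction hypothesis applies
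to $R_S(u)$ and $R_S(w)$. Hence $R_S(v)\in\cE$, and so $v\in\cE$.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and Theorem \ref{thm:ss} (1)}

Let $v=(r,L,\frac s2)\in V$ satisfy $r>0$ and $d(v)=1$, and let $H$ be general.
Every $H$-semi-stable sheaf on $\bX$ with Mukai vector $v$ is stable. Indeed, a
subsheaf $F$ with the same reduced Hilbert polynomial satisfies
$$
(\rk F,\ \chi(F),\ (c_1(F),D))=\tfrac{\rk F}{r}\,(r,\ \tfrac{r+s}2,\ (L,D))
\qquad(D\in\Pic(X)),
$$
so $\rk F/r$ is an integer. Hence a geometrically stable sheaf on $X$ with
Mukai vector $v$ exists if and only if $v\in\cE(X)$, and this implies
$v\in\cE(\bX)$. By \cite[Thm. 1.1]{Y4}, $v\in\cE(\bX)$ holds if and only if one
of (i)--(iv) does. So we have to prove that $v\in\cE(\bX)$ implies
$v\in\cE(X)$.

\begin{lem}\label{lem:rigid}
Let $v\in V\cap\cE(\bX)$ satisfy $r>0$, $\sq v<0$ and $\langle v,V\rangle=\Z$.
Then $v\in\cE(X)$. In particular every $v\in V$ with $\sq v=-1$ lies in
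$\cE(X)$.
\end{lem}

\begin{proof}
We have $d(v)=1$. For a general $H$, let $M$ be the moduli space over $k$ of
geometrically stable sheaves with Mukai vector $v$, the determinant being
fixed. It is non-empty. For $E,E'\in M(\bar k)$ we have $\chi(E,E')>0$, so $E'$
is $E$ or $E(K_X)$. If $\sq v=-2$, then $E\cong E(K_X)$ and $\Ext^1(E,E)=0$.
Assume that $\sq v=-1$, so that $r$ is odd. If $K_X\ne0$, then
$\det E(K_X)\ne\det E$, and $\Ext^2(E,E)=\Ext^1(E,E)=0$. If $K_X=0$, then the
characteristic is $2$, and the trace $\Ext^1(E,E)\to H^1(\cO_{\bX})$ is a
surjection of one-dimensional spaces. Its kernel is the tangent space of $M$.
In all cases $M=\operatorname{Spec}k$. Since $\langle v,V\rangle=\Z$, there is a
universal sheaf (\cite[Thm. 4.6.5]{HL}). Hence $v\in\cE(X)$.
For the last claim, we note that $v$ or $-v$ has positive rank and
satisfies (i).
\end{proof}

In the next three statements, we assume that there are $f,f'\in\Pic(X)$ with
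$(f^2)=({f'}^2)=0$ and $(f,f')=1$. This holds if $X$ is split.

\begin{lem}\label{lem:rank1}
$X(k)\ne\emptyset$, and every $v$ of rank $1$ with $\sq v\geq-1$ lies in $\cE$.
\end{lem}

\begin{proof}
For $n>0$, we apply Proposition \ref{prop:refl} (3) to
$$
(0,-f,-n)=v(\cO_X(nf'))+v(\cO_X(f+nf')[1]),\qquad
(1,0,\tfrac12-n)=v(\cO_X(f))+(0,-f,-n).
$$
The pairings of the summands are $1$ and $n$. Hence $(1,0,\frac12-n)\in\cE$ for
all $n\geq0$. For $n=1$ we get the ideal sheaf of a rational point. The other
vectors are obtained by twisting.
\end{proof}

Let $\Gamma_0$ be the group generated by $-1$, the twists by $\Pic(X)$, and
$$
R:=R_{v(\cO_X)}:\ (r,L,\tfrac s2)\mapsto(-s,L+\tfrac{r+s}2K_X,-\tfrac r2).
$$
It preserves $\cE(X)$, $\cE(\bX)$ and $d(v)$. We call $g\in\Pic(X)$ \emph{basic}
if $(g^2)=0$ and $(g,N)=\Z$. The basic classes $f$, $f'$ and
$f'+\xi-\frac{(\xi^2)}2f$ $(\xi\perp f,f')$ generate $N$. A twist by a basic $g$
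replaces $s$ by $s+2(L,g)$ and does not change $(L,g)$.

\begin{lem}\label{lem:reduction}
If $r>0$ and $d(v)=1$, then $\Gamma_0v$ contains a vector of rank $1$ or $2$.
\end{lem}

\begin{proof}
We may assume that $r$ is the least positive rank in the orbit. Then no member
$(r,L,\frac s2)$ of the orbit satisfies $0<|s|<r$.

Assume that $r\nmid(L,g)$ for such a member and a basic $g$. After a twist,
$0<|(L,g)|\leq r/2$. Twisting by multiples of $g$, we see that $|(L,g)|=r/2$
and $r\mid s$. The residues of the $(L,g)$ modulo $r$ are not changed by twists.
Hence $r/2$ divides $(L,g)$ for every basic $g$. Therefore $r/2$ divides $d(v)$.

Otherwise $r\mid(L,g)$ for all members of rank $r$ and all basic $g$. After a
twist, $(L,f)=0$. Applying $R$, the twist by $f$ and $R$ again, we get
$(r,L-sf,\frac s2)$ modulo $\kappa$. Pairing with $f'$ gives $r\mid s$. Hence
$r\mid2d(v)$.
\end{proof}

\begin{prop}\label{prop:hyperbolic}
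Assume that $r>0$ and $d(v)=1$.
\begin{enumerate}
\item[(1)] If $\sq v>0$, then $v\in\cE(X)$.
\item[(2)] If $X$ is split and $\sq v=0$, then $v\in\cE(X)$, unless
$\kappa\ne0$ and $v\in\Gamma_0(\varrho+\kappa)$.
\item[(3)] If $\kappa\ne0$, then $l\varrho+\kappa\notin\cE(\bX)$ for all $l>0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1), (2) By Lemmas \ref{lem:rank1} and \ref{lem:reduction}, we may assume that
$r=2$. Then $\sq v$ is even. We set $u:=v(\cO_X)$, $w:=v-u$ and
$c:=\langle v,u\rangle=-1-\frac s2$. Then $w$ has rank $1$,
$\sq w=\sq v-2c-1$ and $\langle u,w\rangle=c+1$. By Lemma \ref{lem:rank1} and
Proposition \ref{prop:refl} (3), we have $v\in\cE$ if $0\leq2c\leq\sq v$.

After a twist, $(L,f)\in\{1,2\}$. Twisting by a multiple of $f$, we get
$c\in\{0,1\}$. This proves (1). If $(L,g)$ is odd for a basic $g$, we get $c=0$
in the same way. In the remaining case of (2), $L$ is divisible by $2$ in the
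unimodular lattice $N$. So $v$ is a twist of $(2,K_X,0)=-R(\varrho)\in\cE$ or of
$(2,0,0)=-R(\varrho+\kappa)$.

(3) On $\bX$, we take $\sigma_{\beta,\omega}$ general with respect to $\varrho$.
Let $A$ be a stable object of the same phase as the sheaves $k(x)$. Then
$\chi(A,k(x))=0$. If $A$ is none of them, then $\RHom(A,k(x))=0$ for all $x$ by
stability and \eqref{eq:ext}, which is impossible. Hence all semi-stable
objects of this phase have trivial determinant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In all cases $X(k)\ne\emptyset$, so $v\in V$ and $\langle v,V\rangle=\Z$.
For $\sq v<0$ we use Lemma \ref{lem:rigid}. The rest of (a) and (b) follows from
Proposition \ref{prop:hyperbolic}. The rest of (c) follows from Theorem
\ref{thm:ss} (2), which is proved in the next section.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ss} (1)]
By taking Jordan--H\"older factors and direct sums, it suffices to show that the
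vector $v$ of a stable sheaf of positive rank on $\bX$ lies in $\cE(X)$.
We write $v=lw$ or $v=lw+\kappa$ with $l>0$ and $d(w)=1$. The case $l=1$ is
Theorem \ref{thm:main} (a). If $l>1$, then $\sq v\geq-2$ gives $\sq w\geq0$.
If both $w$ and $w+\kappa$ lie in $\cE(X)$, so does $v$. Otherwise, by
Proposition \ref{prop:hyperbolic}, $\kappa\neq0$ and $\Gamma_0v$ contains
$l\varrho$ or $l\varrho+\kappa$. The first lies in $\cE(X)$, and the second is
excluded by $v\in\cE(\bX)$.
\end{proof}

\section{Proof of Theorem \ref{thm:ss} (2)}

In this section $X$ is arbitrary. We shall show that $v\in\cE$ if $\sq v$ is
large. For $\sq v>0$, we set $\hat v:=v/\sqrt{\sq v}\in\Lambda_\R$.
For orthogonal $x,y\in\Lambda_\R$ with $\sq x=\sq y=1$, we consider the open
convex cone
$$
\Omega(x,y):=\{u\in\Lambda_\R\mid|\langle u,y\rangle|<\langle u,x\rangle\}.
$$

\begin{lem}\label{lem:sector}
Let $v\in V$ satisfy $\sq v>0$. If $v$ is a sum of elements of
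$\cE\cap\Omega(\hat v,y)$ for some $y$, then $v\in\cE$.
\end{lem}

\begin{proof}
Perturbing $y$, we may assume that $y^\perp\cap\Lambda\subset\Q v$. By Lemma
\ref{lem:plane} and the action of $\widetilde{GL}{}_2^+(\R)$, there is
$\sigma\in\Stab(X)$ with $Z=\langle\hat v\pm iy,\ \cdot\ \rangle$. It is general
with respect to $v$. By assumption, $v$ is the vector of an object of
$\cP((-\frac14,\frac14))$. By the support property, there is such an object of
least mass. Let $v_i$ be the vectors of its Harder--Narasimhan factors.
Lemma \ref{lem:mass} gives
$$
Z(v)\operatorname{Re}Z(v_i)=\langle v,v_i\rangle\leq\sq{v_i}\leq|Z(v_i)|^2
<2(\operatorname{Re}Z(v_i))^2.
$$
Thus $\operatorname{Re}Z(v_i)>Z(v)/2$ for all $i$, and there is only one factor.
By Theorem \ref{thm:wall}, $v\in\cE$.
\end{proof}

\begin{lem}\label{lem:compact}
Let $\Gamma\subset O(\Lambda)$ be a subgroup of finite index. There is a compact
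subset of $\{x\in\Lambda_\R\mid\sq x=1\}$ which meets $\Gamma\hat v$ for every
$v\in\Lambda$ with $\sq v>0$.
\end{lem}

\begin{proof}
We may assume that $\Gamma=O(\Lambda)$. All bounds below depend only on
$\Lambda$. A positive plane $\Pi$ defines a norm on $\Lambda_\R$, by changing
the sign of the form on $\Pi^\perp$. A lattice vector of norm less than $1$ is
isotropic. By Mahler's criterion, the planes for which there is no such
non-zero vector form a compact set modulo $\Gamma$ (see \cite{Bo}). Taking
$\Pi\ni v$, we get in either case a primitive isotropic $z\in\Lambda$ such that
$\langle\hat v,z\rangle$ is bounded.

There are finitely many orbits of such $z$. So we may fix $z$ and an isotropic
$z^*\in\Lambda_\Q$ with $\langle z,z^*\rangle=-1$. We write
$\hat v=pz^*+\xi+qz$ with $\xi\perp z,z^*$. Then $p$ is bounded and
$\sq\xi-2pq=1$. For $\eta$ in a full lattice
$M\subset\{z,z^*\}^\perp\cap\Lambda_\Q$, the group $\Gamma$ contains
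\begin{equation}\label{eq:transvection}
(p,\xi,q)\mapsto(p,\ \xi+p\eta,\ q+\langle\xi,\eta\rangle+\tfrac p2\sq\eta).
\end{equation}
We fix a real vector $\xi_0\perp z,z^*$ with $\sq{\xi_0}=1$. If $p\ne0$, we can
arrange that $\xi=\xi_0+O(|p|)$. Then $q=(\sq\xi-1)/2p$ is bounded, and we are
done. If $p=0$, then $\langle\xi,M\rangle=g\Z$ with $g>0$. Since
$\xi/g\in M^\vee$ has square $1/g^2$, the number $g$ is bounded. We can arrange
that $0<q\leq g$. Replacing $z$ by the primitive multiple of $z^*$, we are in
the previous case.
\end{proof}

By Lemma \ref{lem:rigid} and Proposition \ref{prop:refl}, every $(-1)$-vector of
$\Lambda$ lies in $\bE$, and the reflection in it preserves $\bE$. These
vectors need not generate $\Lambda$, so we also use the closed points.

\begin{prop}\label{prop:orbit}
There is a subgroup $\Gamma\subset O(\Lambda)$ of finite index such that
$\Gamma v(k(x))\subset\bE$ for all closed points $x\in X$.
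\end{prop}

\begin{proof}
The case $\rho=1$ is a computation, which we give in Proposition
\ref{prop:rho1}.

Assume that $\rho\geq3$, or that $\rho=2$ and $N$ is anisotropic. Then
$O(\Lambda)$ is an irreducible lattice in a group of real rank $2$. By Margulis'
theorem \cite[Ch. IV]{Ma}, its infinite normal subgroups have finite index. We
take for $\Gamma$ the group generated by the reflections in all $(-1)$-vectors.

Assume that $\rho=2$ and $N$ contains an isotropic vector, which we may take
effective. Its orbit under the Weyl group of the smooth rational curves on
$\bX$ has a unique nef member, which is therefore Galois invariant. A multiple
of it defines a genus one fibration of $X$ over $k$. Let $F\in N_\Q$ be the
class of a geometric fibre. We claim that
\begin{equation}\label{eq:fibre}
[k(x):k]\,(0,aF,b)\in\bE\qquad(a>0,\ \gcd(a,b)=1).
\end{equation}
Over $K:=k(X)$, the fibre $Y$ through the tautological point is a geometrically
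integral curve of arithmetic genus $1$ with a smooth rational point.
It has a semi-stable vector bundle of rank $a$ and degree $b$, by the usual
induction on $a$. Indeed, this is clear for $a=1$. For $a>1$ we write
$(a,b)=(a_1,b_1)+(a_2,b_2)$ with $a_i>0$ and $a_1b_2-a_2b_1=1$. If $E_i$ are
semi-stable bundles of these types, then $\chi(E_2^\vee\otimes E_1)=-1$, so
there is a non-split extension of $E_2$ by $E_1$. The types of its
Harder--Narasimhan factors are non-negative integral combinations of the
$(a_i,b_i)$. If it were unstable, it would split as in the proof of Lemma
\ref{lem:mass}.

Regular parameters at $x$ give two discrete valuation rings, by which we
specialize from $K$ to $k(x)$. By Langton's theorem (\cite{La},
\cite[Thm. 2.B.1]{HL}), a semi-stable sheaf on the generic fibre has a flat
extension with semi-stable special fibre, without a base change. We get a
semi-stable sheaf on $X\otimes_kk(x)$ with numerical vector $(0,aF,b)$. Its
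direct image on $X$ is semi-stable, since on $\bX$ it becomes a successive
extension of conjugate sheaves. The first Chern classes of its stable factors
lie in $N\cap F^\perp\subset\Q F$. Hence \eqref{eq:JH} gives \eqref{eq:fibre}.

Now $\Lambda_\Q$ is isometric to the space of $2\times2$ matrices with the
determinant form, on which $SL_2(\Q)\times SL_2(\Q)$ acts. One factor preserves
the isotropic plane spanned by $I:=\Z\varrho+\Z(0,F,0)$. Let $\Gamma_1$ be the
subgroup of this factor which preserves $\Lambda$ and $I$. By \eqref{eq:fibre},
$\Gamma_1v(k(x))\subset\bE$. The reflection $R_u$ in $u:=v(\cO_X)$ exchanges the
two factors, so $\Gamma:=(R_u\Gamma_1R_u)\Gamma_1$ has finite index in
$O(\Lambda)$. For $g,g'\in\Gamma_1$ we have $R_ugR_ug'=R_uR_{g(u)}gg'$.
Hence $\Gamma$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ss} (2)]
Let $\Sigma\subset\bE$ consist of the $(-1)$-vectors and the orbits
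$\pm\Gamma v(k(x))$. It is $\Gamma$-invariant and generates $\Lambda$.
We take a point $x$ of the compact set in Lemma \ref{lem:compact} and a vector
$y\perp x$ with $\sq y=1$. We claim that there are
$u_1,\dots,u_l\in\Sigma\cap\Omega(x,y)$ with $\sq{u_1}=-1$ which generate
$\Lambda$ and span a convex cone containing $x$ in its interior.

The vectors $x+ty+\sqrt{1+t^2}\,\xi$, where $|t|<1$, $\xi\perp x,y$ and
$\sq\xi=-1$, are isotropic and lie in $\Omega(x,y)$. Their convex cone contains
$x$ in its interior. Rational isotropic rays are dense among the isotropic rays.
So the same holds for finitely many isotropic $z\in\Lambda\cap\Omega(x,y)$.
Let $u\in\Sigma$ satisfy $\langle u,z\rangle\ne0$, and let $\gamma\in\Gamma$ be of
the form \eqref{eq:transvection} for this $z$, with $\sq\eta\ne0$. Then
$\gamma^j(u)=cj^2z+O(j)$ with $c\ne0$. Thus, for a suitable sign, the rays
through $\pm\gamma^j(u)\in\Sigma$ tend to the ray through $z$. Since
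$(\gamma-1)^3=0$, any three consecutive terms generate a group containing $u$.
Each $u$ pairs non-trivially with some $z$, and each $z$ with some $u$.
This proves the claim.

If $\hat v$ is close to $x$ and $\sq v$ is large, then $v$ is a real combination
of the $u_i$ with large positive coefficients. After rounding the coefficients,
the error lies in a finite subset of $\Lambda$. Hence $v=\sum a_iu_i$ in
$\Lambda$ with positive integers $a_i$. Moreover all $u_i$ lie in
$\Omega(\hat v,y')$ for some $y'$ near $y$. By compactness and
$\Gamma$-invariance, there is $C_X$ such that every $v\in V$ with
$\sq v\geq C_X$ has such a decomposition in $\Lambda$. Both lifts of a
$(-1)$-vector to $V$ belong to $\cE$, so the decomposition lifts to a
decomposition of $v$ into elements of $\cE$. By Lemma \ref{lem:sector},
$v\in\cE$. Then (S2) gives a semi-stable sheaf for every $H$.

Finally assume that $X(k)\ne\emptyset$. Then $\Pic(X)=\Pic_{X/k}(k)$, and
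$\Lambda$ is determined by $N$. The Galois group acts on $\overline N$ through a
finite group $G$. The component of $\Pic_{X/k}$ over an invariant class is a
torsor under a group scheme of order $2$. Hence
$2\overline N^G\subset N\subset\overline N^G$. Since $O(\overline N)$ has finitely
many conjugacy classes of finite subgroups, there are finitely many pairs
$N\subset\overline N$ up to isometry. The group $\Gamma$ depends only on this
pair and, for isotropic $N$ of rank $2$, on the choice of one of the two
isotropic lines. The same is then true for $\Sigma$ and $C_X$, where we use only
a rational point in the definition of $\Sigma$. We take for $C$ the largest of
these constants.
\end{proof}

\section{Appendix}

\subsection{The case of Picard number one}

\begin{prop}\label{prop:rho1}
If $\rho=1$, then $\bE$ is preserved by a subgroup $\Gamma\subset O(\Lambda)$ of
finite index, which depends only on $N\subset\overline N$.
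\end{prop}

\begin{proof}
Let $h$ be the ample generator of the Galois invariant part of $\overline N$.
We write $N=\Z ah$ and $n:=(h^2)$. The isometries of $\overline N$ preserving
the positive cone form the Weyl group of type $E_{10}$ (\cite[Ch. II]{CD}).
In terms of isotropic vectors $f_1,\dots,f_{10}$ with $(f_i,f_j)=1$ $(i\ne j)$,
the fundamental weights of a chamber are
$$
\omega_0=\tfrac13\textstyle\sum_if_i,\quad\omega_1=\omega_0-f_1,\quad
\omega_2=2\omega_0-f_1-f_2,\quad\omega_i=f_{i+1}+\dots+f_{10}\ \ (3\leq i\leq9).
$$
We take a closed chamber containing $h$. The stabilizer of $h$ is generated by
simple reflections, so it fixes each weight occurring in $h$. Since $\rho=1$,
$h$ is one of $\omega_0,\dots,\omega_8$. Accordingly
$n=10,4,18,42,30,20,12,6,2$.

For a $(-1)$-vector $e\in\overline\Lambda$, let $e'$ be its orthogonal
projection to $\Lambda_\Q$. Let $W$ be the group generated by the reflections in
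those $e'$ which have negative square. Over a finite extension of $k$, there is
an $h$-semi-stable sheaf with numerical vector $\pm e$. Its direct image on $X$
is semi-stable, and its vector is a non-zero multiple of $e'$. This multiple
lies in $\bE$ by \eqref{eq:JH} and $\rho=1$. So $W$ preserves $\bE$ by
Proposition \ref{prop:refl} (1), and hence also the lattice $\Lambda$ generated
by $\bE$. Let $T$ be the twist by $h$. It normalizes $W$, and
$\Gamma:=\langle W,T^a\rangle$ preserves $\bE$.

We identify the positive planes in $\Lambda_\R$ with the upper half plane by
$\tau\mapsto e^{\tau h/n}$. It suffices to show that $\Gamma$ has finite
covolume, and we replace all groups by their images in $PSL_2(\R)$.
We have $T(\tau)=\tau+n$. For $e=(r,D,*)$, the reflection in $e'$ acts as
$$
[j,p]:\tau\mapsto j-\frac p{\tau-j},\qquad
j=\frac{(D,h)}r,\quad p=\frac{n((D^2)+1)-(D,h)^2}{r^2},
$$
and $e'$ has negative square if and only if $p>0$.
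The line bundles with classes $0,\omega_9,\omega_1,\omega_0$, and
$e=(3,h,\frac72)$ for $n=20$, give the elements of $W$ in the second column
below. With $[j,p]$, the group $W$ also contains $[-j,p]$.
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l}
n&\text{elements of $W$}&\text{circles}\\ \hline
2&[0,2]&(0,2)\\
4&[0,4]&(0,4)\\
6&[0,6],\ [2,2]&(0,6),\ (2,2)\\
10&[0,10],\ [3,1]&(0,10),\ (5,5)\\
12&[0,12],\ [3,3]&(0,12),\ (4,4)\\
18&[0,18],\ [4,2],\ [9,9]&(0,18),\ (\frac92,\frac94),\ (9,9)\\
20&[0,20],\ [4,4],\ [\frac{20}3,\frac{20}9]&(0,20),\ (5,5),\ (8,4)\\
30&[0,30],\ [5,5],\ [12,6]&(0,30),\ (6,6),\ (10,10),\ (15,15)\\
42&[0,42],\ [6,6],\ [14,14],\ [21,21]&(0,42),\ (7,7),\ (12,6),\ (14,14),\ (21,21)
\end{array}
$$

For $n\ne10,30$, we set $\Gamma^+:=\langle W,T\rangle$. For $n=10,30$, we set
$\Gamma^+:=\langle W,T,\iota\rangle$, where $\iota=[\frac n2,\frac n2]$ is the
reflection in the $(-2)$-vector $(2,h,\frac{n+2}4)\in\overline\Lambda$. It also
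normalizes $W$. We have
$$
\iota\,T\,[0,10](\tau)=\frac{4\tau-10}{\tau-2}\quad(n=10),\qquad
[12,6]\,\iota\,T\,[0,30]\,[5,5](\tau)=\frac{15\tau-120}{2\tau-15}\quad(n=30).
$$
The squares of these maps are $[3,1]$ and the identity. Hence
$\iota^2=(\iota T)^2=1$ in $\Gamma^+/W$. So in all cases $\Gamma$ has finite index
in $\Gamma^+$, and $\Gamma^+$ is discrete.

We write $(c,q)$ for the circle $|\tau-c|^2=q$. The isometric circle of $[j,p]$
is $(j,p)$. If $g$ has isometric circle $(c,q)$ with $c\neq j$, then that of
$g\,[j,p]$ is
$$
\left(j-\frac p{c-j},\ \frac{pq}{(c-j)^2}\right).
$$
Hence all circles in the table are isometric circles of elements of $\Gamma^+$.
Indeed, for $n\geq12$, the second circle comes from $[-j,p][0,n]$, where $[j,p]$
is the second element in the row. The third circles for $n=20,30,42$ come from
$[-4,4][0,20][\frac{20}3,\frac{20}9]$, $\iota\,[12,6]$ and $[21,21][14,14]$.
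The others come from the listed elements and $\iota$.

In each row, the closed discs cover the interval $[0,\frac n2]$. The set of all
isometric circles is symmetric under $c\mapsto-c$. Thus the part of the strip
$|\operatorname{Re}\tau|\leq\frac n2$ outside the open discs has finite
hyperbolic area. It meets every orbit, since it contains a point of the orbit
with maximal imaginary part. Therefore $\Gamma^+$ and $\Gamma$ have finite
covolume.
\end{proof}

\subsection{An isotropic counterexample}

\begin{prop}\label{prop:example}
There are an Enriques surface $X$ over $k=\C((t))$ with $X(k)\ne\emptyset$ and
an isotropic vector $v=(2,L,0)$ with $d(v)=1$ which satisfies {\rm(i)}, such
that $X$ has no semi-stable sheaf with Mukai vector $v$ for a general $H$.
\end{prop}

\begin{proof}
Let $E_1,E_2$ be complex elliptic curves. Let $a\in E_1$ and $b\ne b'\in E_2$ be
points of order $2$. Lieberman's involution $(x,y)\mapsto(x+a,-y+b)$ acts freely
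on the Kummer surface of $E_1\times E_2$, and the quotient $X_0$ is an Enriques
surface. For $2x_0=a$, the image $F_0\cong E_2/\langle b\rangle$ of
$\{x_0\}\times E_2$ is a half fibre. The translation by $(0,b')$ induces an
involution $g$ of $X_0$ which acts freely on $F_0$. It has a fixed point on
$X_0$, since $\chi(\cO_{X_0})$ is odd.

Let $F\subset X$ be the twist of $F_0\subset X_0$ by $g$ and the extension
$k(\sqrt t)/k$. A fixed point of $g$ gives a $k$-point of $X$. A $k$-point of $F$
would specialize to a fixed point in $F_0$, so $F(k)=\emptyset$.
Since $|F|=\{F\}$, a pure sheaf with Mukai vector $(0,F,1)$ is a line bundle of
degree $1$ on $F$, and its section vanishes at a $k$-point. Hence
$(0,F,1)\notin\cE(X)$. By Proposition \ref{prop:refl} (2),
$$
v:=-R_{v(\cO_X)}(0,F,1)=(2,K_X-F,0)\notin\cE(X).
$$
We have $d(v)=1$, and (i) holds because $F$ is primitive.
\end{proof}

\end{document}
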